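\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\title{An elementary description of the deformations of\\ non-orientable hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dur\'an Batalla and Porti determined two local deformation spaces of a cusped non-orientable hyperbolic 3-manifold, one from an ideal triangulation and one from representations in $\Isom(\HH)$, and showed that the holonomy map between them has a fold for each Klein bottle cusp. We give a short proof of their theorem that does not assume the orientable case. It uses the Epstein--Penner decomposition, one application of the inverse function theorem, and the quadratic equation for the fixed points of a M\"obius transformation.
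\end{abstract}

\section{Introduction}

Throughout, $M^3$ is a connected hyperbolic three-manifold that is complete, has finite volume and has at least one cusp. Its structure can be deformed in two ways. One can vary the shapes of the tetrahedra in a geometric ideal triangulation $\Delta$, as Thurston did in \cite{Thurston}, which gives a space $\Def(M^3,\Delta)$. One can also vary the holonomy in the space $\mathcal R(\pi_1(M^3),\Isom(\HH))$ of representations up to conjugacy. For orientable $M^3$, each space has one complex parameter per cusp. See Neumann--Zagier \cite{NZ} for the first space, and Boileau--Porti \cite{BP} or Kapovich \cite{Kapovich} for the second.

Dur\'an Batalla and Porti \cite{DP} found that, in the presence of a Klein bottle cusp, the triangulation misses some of the representations. For one cusp their result reads:

\begin{theorem}[Dur\'an Batalla--Porti]
\label{Thm:one}
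Suppose that $M^3$ has exactly one cusp, whose section is a Klein bottle.
\begin{enumerate}[(a)]
\item For any geometric ideal triangulation $\Delta$ there is a homeomorphism $\Def(M^3,\Delta)\cong(-1,1)$ under which $t$ and $-t$ give the same structure.
\item The holonomy has a neighborhood in $\mathcal R(\pi_1(M^3),\Isom(\HH))$ homeomorphic to $(-1,1)$.
\end{enumerate}
In these coordinates the complete structure is $0$ and the holonomy map is $t\mapsto t^2$, with image $[0,1)$.
\end{theorem}

We prove their general statement, with any number of cusps of either kind, as Theorem~\ref{Thm:several}.

The proof in \cite{DP} applies both orientable theorems to the orientation covering. It then follows the deck transformation through edge invariants, peripheral holonomies and Dehn filling coefficients, and it descends representations by means of the slices of Johnson and Millson \cite{JM}. None of this is needed here. Apart from standard facts on cusps and developing maps, we quote only the decomposition of Epstein and Penner \cite{EP}, and the argument covers orientable manifolds too.

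The proof rests on two consequences of the peripheral relation $aba^{-1}=b^{\pm1}$. Comparing the \emph{traces} of the two sides shows that each cusp makes one of the equations for representations redundant: a complex equation for a torus, a real one for a Klein bottle. Once these equations are dropped, the inverse function theorem gives (b). Comparing the \emph{fixed points} of the two sides gives the rest. A point of $\Def(M^3,\Delta)$ is a representation together with a fixed point of each peripheral group. Choosing a fixed point amounts to choosing a square root of the coordinate in (b), and for a Klein bottle this root has to be real.

Several ideas are borrowed. The trace coordinates are those of \cite{DP}. Representations with chosen fixed points are the framed, or decorated, representations of Fock--Goncharov \cite{FG} and Bergeron--Falbel--Guilloux--Koseleff--Rouillier \cite{BFGKR}. That a torus cusp saves one equation is the idea of Thurston's dimension bound \cite[Theorem~5.6]{Thurston}. P.~Choi, Porti and Yoon \cite{CPY} have a Klein bottle analogue of that bound, for representations in $\mathrm{SL}(2,\CC)$ rather than $\Isom(\HH)$. Dropping redundant equations to prove smoothness goes back to Weil \cite{Weil}.

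To apply the inverse function theorem we need infinitesimal rigidity relative to the cusps, a classical fact (cf.\ Garland \cite{Garland}) of which we include a short proof. That proof is the positivity argument of Y.-E.~Choi \cite{Choi}, see also \cite{BFGKR} and Futer--Gu\'eritaud \cite{FuG}. We write it with determinants, as in Dupont--Zickert \cite{DZ}, and we use the Epstein--Penner decomposition in place of a geometric triangulation, as in Petronio--Porti \cite{PP}.

Section~\ref{S:Def} identifies $\Def(M^3,\Delta)$ with a space of framed representations. Section~\ref{S:Reps} gives coordinates on the variety of representations. In Section~\ref{S:Fixed} we find the framings and conclude.

\section{Ideal triangulations and framed representations}
\label{S:Def}

Let $G=\Isom(\HH)$, acting on $\partial_\infty\HH=\CC\cup\{\infty\}$ by M\"obius and anti-M\"obius transformations. Write $M^3=\HH/\Gamma$, let $\hol\colon\Gamma\to G$ be the inclusion, and set $\mathcal R(\Gamma,G)=\hom(\Gamma,G)/G$.

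Suppose that $M^3$ has $k$ Klein bottle cusps and $l$ torus cusps, listed in this order. Let $\mathcal P\subset\partial_\infty\HH$ be the set of parabolic fixed points of $\Gamma$, and pick $p_j\in\mathcal P$ over the $j$-th cusp. Its stabilizer has the standard presentation
$$
\Gamma_j=\langle a_j,b_j\mid a_jb_ja_j^{-1}=b_j^{\epsilon_j}\rangle,
\qquad
\epsilon_j=\begin{cases}-1&\text{if } j\le k,\\ +1&\text{if } j>k.\end{cases}
$$
Here $b_j$ is parabolic, and $a_j$ reverses the orientation exactly when $j\le k$.

We first remove the action by conjugation. Attracting fixed points of loxodromic elements of $\Gamma$ are dense in the sphere, so we can fix loxodromic $\gamma_1,\dots,\gamma_4\in\Gamma$ whose attracting points do not lie on a circle. The representations $\rho$ for which $\rho(\gamma_1),\dots,\rho(\gamma_4)$ still have this property form an open, conjugation invariant set $\Omega\subset\hom(\Gamma,G)$. Call $\rho\in\Omega$ \emph{normalized} if its first three attracting points are those of $\hol$, and the fourth lies on the same side of the circle through them as it does for $\hol$. Let $S$ be the set of normalized representations.

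\begin{lemma}
\label{Lemma:normal}
Each $\rho\in\Omega$ is conjugated into $S$ by a unique $g\in G$, which depends continuously on $\rho$. Hence $S$ projects homeomorphically onto an open neighborhood of $[\hol]$ in $\mathcal R(\Gamma,G)$.
\end{lemma}

\begin{proof}
Attracting points depend continuously on $\rho$, and $G$ acts simply transitively on the data consisting of three distinct ordered points and a side of the circle through them.
\end{proof}

Now let $\Delta$ be a geometric ideal triangulation of $M^3$. It lifts to a triangulation $\widetilde\Delta$ of $\HH$ with vertex set $\mathcal P$. Recall that in a tetrahedron with vertices $0,\infty,x,y$, where $\im(y/x)>0$, the \emph{invariant} of the edge $0\infty$ is $y/x$. It determines the shape of the tetrahedron, and a reflection changes an invariant $w$ to $1/\overline w$.

Choose lifts $T_1,\dots,T_n$ of the tetrahedra of $\Delta$ and one edge in each, and let $z^0\in\CC^n$ be the vector of their invariants. A vector $z$ near $z^0$ prescribes new shapes for the $T_r$. It also prescribes them for all translates $\gamma T_r$, where we take the mirror image if $\gamma$ reverses the orientation. As in \cite{DP}, $\Def(M^3,\Delta)$ is the set of $z$ in a sufficiently small neighborhood of $z^0$ such that, around each edge of $\widetilde\Delta$, the new invariants have product $1$ and their arguments add up to $2\pi$. These equations say that the new tetrahedra close up around the edges, so that they glue to a hyperbolic structure on $M^3$.

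\begin{definition}
A \emph{framing} of $\rho\in\hom(\Gamma,G)$ is a tuple $\xi=(\xi_1,\dots,\xi_{k+l})$ of points of $\partial_\infty\HH$ such that $\rho(\Gamma_j)$ fixes $\xi_j$. Equivalently, it is a $\rho$-equivariant map $\xi\colon\mathcal P\to\partial_\infty\HH$, with $\xi(p_j)=\xi_j$.
\end{definition}

\begin{proposition}
\label{Prop:framed}
A neighborhood of $z^0$ in $\Def(M^3,\Delta)$ is homeomorphic to a neighborhood of $(\hol,(p_j))$ in
$$
\{(\rho,\xi)\mid \rho\in S,\ \xi\text{ a framing of }\rho\},
$$
in such a way that the holonomy map becomes $(\rho,\xi)\mapsto[\rho]$.
\end{proposition}

\begin{proof}
Given $(\rho,\xi)$ near $(\hol,(p_j))$, move each vertex $p$ of $\widetilde\Delta$ to $\xi(p)$. The $T_r$ acquire invariants $z$ near $z^0$. Their translates acquire the shapes prescribed by $z$, because $\xi$ is equivariant and $\rho(\gamma)$ lies in the same component of $G$ as $\gamma$. If we put the endpoints of a moved edge at $0$ and $\infty$, the invariants around it take the form $x_2/x_1,\,x_3/x_2,\dots,x_1/x_d$, so their product is $1$. The sum of their arguments is then a multiple of $2\pi$ close to $2\pi$. There are finitely many orbits of edges, so $z\in\Def(M^3,\Delta)$.

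Conversely, given $z\in\Def(M^3,\Delta)$, develop its structure, keeping three vertices and the orientation of $T_1$. This yields a holonomy $\rho$, and the developed vertices form a framing $\xi$. Each $\xi_j$ and each $\rho(\gamma)$ is found by laying out a fixed finite chain of tetrahedra, so it is continuous in $z$. Conjugate the pair so that $\rho\in S$, using Lemma~\ref{Lemma:normal}.

The two constructions are mutually inverse. Indeed, the shapes determine $\xi$ up to a M\"obius transformation, $\xi$ determines $\rho$ by equivariance, and the normalization removes the ambiguity.
\end{proof}

\section{The variety of representations}
\label{S:Reps}

For $\rho$ near $\hol$, let $B_j\in\mathrm{SL}(2,\CC)$ be the lift of $\rho(b_j)$ with trace near $2$, and set
$$
\tau_j(\rho)=1-\tfrac14(\tr B_j)^2 .
$$
Inversion preserves traces, while conjugation by an orientation reversing isometry replaces them by their complex conjugates. So the relation in $\Gamma_j$ makes $\tr B_j$ real for $j\le k$, and $\tau=(\tau_1,\dots,\tau_{k+l})$ takes values in
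$$
E=\RR^k\times\CC^l .
$$
The goal of this section, in which no triangulation is assumed, is the following theorem.

\begin{theorem}
\label{Thm:coordinates}
The map $\tau$ is a homeomorphism from a neighborhood of $\hol$ in $S$ onto a neighborhood of $0$ in $E$.
\end{theorem}

We write $\pi_j$ for the real part if $j\le k$, and for the identity of $\CC$ if $j>k$. When computing at the $j$-th cusp, we use a coordinate on the sphere in which
\begin{equation}
\label{eqn:adapted}
p_j=0,\qquad b_j=\pm\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\end{equation}
We view the elements of $\mathfrak g=\mathfrak{sl}(2,\CC)$ as vector fields on the sphere, so that the adjoint action of $g\in G$ is the push-forward $g_*$. The value of $Y\in\mathfrak g$ at $0$ is the entry $Y_{12}$. There is exactly one $Y$ with prescribed values at three given points.

\subsection{Edge relations}

We use the following form of the theorem of Epstein and Penner.

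\begin{theorem}[Epstein--Penner \cite{EP}]
There is a $\Gamma$-invariant, locally finite, face-to-face tiling of $\HH$ in which each tile is the convex hull of finitely many points of $\mathcal P$. There are finitely many orbits of tiles, and every point of $\mathcal P$ is a vertex.
\end{theorem}

The tiling is canonically associated with a $\Gamma$-invariant family of horoballs, so orientability plays no role in its construction.

The edges of the tiling project to finitely many disjoint lines in $M^3$, say $m$ of them. Their complement retracts onto the graph dual to the tiles, so its fundamental group $F$ is free. Up to homotopy, $M^3$ is recovered by attaching a disc along a meridian $r_e\in F$ of each line $e$. Thus $\Gamma$ is the quotient of $F$ by the $m$ relations $r_e=1$. Since $\chi(M^3)=0$, the rank of $F$ is $m+1$.

Regard $\hol$ as a point of the manifold $\hom(F,G)=G^{m+1}$. Near this point, $\hom(\Gamma,G)$ is the zero set of the analytic map
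$$
f(\rho)=\big(\log\rho(r_e)\big)_e\in\mathfrak g^m .
$$

Next we express the peripheral relations in terms of the $r_e$. A meridian consists of a path from the base point, a small circle around $e$, and the same path backwards. Lifting the path of $r_e$ selects an edge $\tilde e\subset\HH$ over $e$, and the conjugate meridian $gr_eg^{-1}$ selects $g\tilde e$.

A small horospherical section of the $j$-th cusp has one puncture for each end of a line in that cusp. These ends correspond to the pairs $(e,q)$ in which $q$ is an endpoint of $\tilde e$ in the orbit $\Gamma p_j$. Join the section to the base point by a path whose lift ends on a horosphere centered at $p_j$. Lift $a_j,b_j$ to $F$ by representing them by loops that avoid the punctures and cut the section into a square. The boundary of the square is a product of meridians, one for each puncture, and each of them selects an edge whose corresponding endpoint is $p_j$. Therefore, in $F$,
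\begin{equation}
\label{eqn:square}
a_jb_ja_j^{-1}b_j^{-\epsilon_j}=\prod_{(e,q):\ q\in\Gamma p_j} g_{e,q}\,r_e^{\pm1}\,g_{e,q}^{-1},
\qquad\text{with } g_{e,q}(q)=p_j,
\end{equation}
where $F$ acts on the sphere through $\Gamma$.

The next lemma says that $\dim E$ of the real equations $f=0$ are redundant.

\begin{lemma}
\label{Lemma:redundant}
There is a surjective $\RR$-linear map $\Lambda\colon\mathfrak g^m\to E$ such that $\Lambda f(\rho)=o(|f(\rho)|)$ as $\rho\to\hol$ in $\hom(F,G)$.
\end{lemma}

\begin{proof}
For $y=(y_e)\in\mathfrak g^m$, using the signs of \eqref{eqn:square} and the coordinate \eqref{eqn:adapted}, put
$$
L_j(y)=\sum_{(e,q):\ q\in\Gamma p_j}\pm(g_{e,q})_*\,y_e\ \in\mathfrak g,
\qquad
\Lambda_j(y)=\pi_j\big(L_j(y)_{12}\big).
$$
The entry $L_j(y)_{12}$ is the value of $L_j(y)$ at $p_j$, namely $\sum\pm dg_{e,q}(y_e(q))$. The values of $y_e$ at the two endpoints of $\tilde e$ can be chosen freely. Each pair $(e,q)$ occurs exactly once among all these sums, and no sum is empty. Hence $\Lambda=(\Lambda_j)$ is onto.

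Let $C\in\mathrm{SL}(2,\CC)$ be the lift of $\rho(a_jb_ja_j^{-1}b_j^{-\epsilon_j})$ near the identity. Since $\rho(g_{e,q})$ tends to $\hol(g_{e,q})$, equation \eqref{eqn:square} gives
$$
C=\mathrm{Id}+Y+o(|f(\rho)|),\qquad\text{where } Y=L_j(f(\rho)).
$$
The matrix $CB_j^{\epsilon_j}$ is the lift of $\rho(a_j)\rho(b_j)\rho(a_j)^{-1}$ with trace near $2$. Its trace is therefore $\overline{\tr B_j}$ if $j\le k$, and $\tr B_j$ if $j>k$. In both cases
$$
0=\pi_j\tr\big((C-\mathrm{Id})B_j^{\epsilon_j}\big)
=\pi_j\tr\Big(Y\begin{pmatrix}1&0\\ \epsilon_j&1\end{pmatrix}\Big)+o(|f(\rho)|)
=\epsilon_j\,\Lambda_j(f(\rho))+o(|f(\rho)|).\qedhere
$$
\end{proof}

\subsection{Infinitesimal rigidity}

We extend $\tau$ to an $E$-valued map near $\hol$ in $\hom(F,G)$ by setting $\tau=(\pi_j\tau_j)_j$.

\begin{lemma}
\label{Lemma:rigid}
Let $\rho_s$ be a smooth path in $\hom(F,G)$ with $\rho_0=\hol$, such that $f(\rho_s)$ and $\tau(\rho_s)$ are $O(s^2)$. Then $\rho_s$ agrees to first order with $\exp(sY)\,\hol\,\exp(-sY)$ for some $Y\in\mathfrak g$.
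\end{lemma}

\begin{proof}
We compute modulo $s^2$, and a dot denotes the derivative at $s=0$. Then $\rho_s$ is a representation of $\Gamma$. In particular $\tr B_j$ is real for $j\le k$, so the hypothesis on $\tau$ gives $\tr B_j=2$ for all $j$. Let $\Gamma_+$ be the orientation preserving subgroup of $\Gamma$.

\smallskip
\noindent\emph{Step 1: a number for each pair of vertices.}
The stabilizer of $p\in\mathcal P$ in $\Gamma_+$ is abelian and contains a conjugate $b$ of some $b_j$. Lift $\rho_s(b)$ to a matrix $\mathrm{Id}+N$ of trace $2$, so that $N^2=0$. View $p$ as a line in $\CC^2$, take a vector $v$ outside it, and put $\kappa_p=Nv$. Then $(v,\kappa_p)$ is a basis, and $\kappa_p$ spans $p$ at $s=0$.

For $\gamma$ in the stabilizer, a lift of $\rho_s(\gamma)$ commutes with $\mathrm{Id}+N$ up to a sign, and the sign is $+$ because it is so at $s=0$. Hence this lift is $x\,\mathrm{Id}+yN$, with determinant $x^2=1$, and it sends $\kappa_p$ to $\pm\kappa_p$. Starting from one $p$ in each $\Gamma_+$-orbit, we can thus define all the $\kappa_p$ so that $\rho_s(\gamma)\kappa_p=\pm\kappa_{\gamma p}$ for $\gamma\in\Gamma_+$. For $p\ne q$ let
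$$
[pq]=\det(\kappa_p,\kappa_q),\qquad u_{pq}=\tfrac{d}{ds}\big|_{s=0}\log[pq].
$$
The numbers $u_{pq}$ are symmetric in $p,q$ and $\Gamma_+$-invariant.

\smallskip
\noindent\emph{Step 2: an identity for a tetrahedron.}
For $x,y\in\CC$ write $x\wedge y=\im(\overline xy)$. The function
$$
\omega(p,q,r)=u_{pq}\wedge u_{qr}+u_{qr}\wedge u_{rp}+u_{rp}\wedge u_{pq}
$$
is alternating and $\Gamma_+$-invariant. Label four distinct points of $\mathcal P$ by $1,2,3,4$, and set
$$
U=u_{12}+u_{34},\qquad V=u_{13}+u_{24},\qquad W=u_{14}+u_{23}.
$$
The cross ratio $z$ of the four moving points $[\kappa_p]\in\CC\mathrm P^1$ satisfies
$$
z=\frac{[12][34]}{[13][24]},\qquad 1-z=\frac{[14][23]}{[13][24]},
$$
so $U-V=\dot z/z$ and $W-V=\dot z/(z-1)$. Collecting the twelve terms on the left below, we get
\begin{equation}
\label{eqn:tetra}
\begin{aligned}
\omega(2,3,4)-\omega(1,3,4)+\omega(1,2,4)-\omega(1,2,3)
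&=U\wedge V+V\wedge W+W\wedge U\\
&=(W-V)\wedge(U-V)=\frac{|\dot z|^2\,\im z}{|z(z-1)|^2}.
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 3: summation.}
For an oriented face $Q$ of the tiling, let $\omega(Q)$ be the sum of $\omega$ over a triangulation of $Q$ by diagonals. Any two such triangulations are related by flips, and \eqref{eqn:tetra} vanishes for four points on a circle. So $\omega(Q)$ does not depend on the triangulation.

Take one tile from each $\Gamma_+$-orbit and cut it into non-flat ideal tetrahedra by coning from a vertex. Order the vertices of each tetrahedron so that $\im z>0$, which orients the tetrahedra coherently, and add the equations \eqref{eqn:tetra}. Triangles interior to a tile cancel. What remains on the left is the sum of $\omega(Q)$ over the faces of the chosen tiles. This is zero, because $\Gamma_+$ pairs these faces with opposite orientations. The terms on the right are non-negative, so $\dot z=0$ for each tetrahedron, and hence for its $\Gamma_+$-translates.

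The equation $\dot z=0$ says that the velocities of the four points $[\kappa_p]$ are the values of a single $Y\in\mathfrak g$. As three values determine $Y$, it is the same for all tetrahedra in a tile, then for adjacent tiles, and so for all tiles. After conjugating $\rho_s$ by $\exp(-sY)$, no point $[\kappa_p]$ moves, and therefore $\rho_s=\hol$ on $\Gamma_+$.

Finally, for any $\gamma\in\Gamma$ write $\gamma^{-1}\rho_s(\gamma)=\exp(sZ)$. This element commutes with the normal subgroup $\Gamma_+$. The zero set of the field $Z$ is thus non-empty and $\Gamma_+$-invariant, hence infinite, and $Z=0$.
\end{proof}

\subsection{Local coordinates}

\begin{proof}[Proof of Theorem~\ref{Thm:coordinates}]
Let $\Pi$ be a linear projection of $\mathfrak g^m$ onto $\ker\Lambda$. Since $|y-\Pi y|$ is bounded by a constant times $|\Lambda y|$, Lemma~\ref{Lemma:redundant} gives
\begin{equation}
\label{eqn:compare}
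|f(\rho)|\le 2\,|\Pi f(\rho)|\qquad\text{for $\rho$ near $\hol$.}
\end{equation}
Lift $\gamma_1,\gamma_2,\gamma_3$ to $F$, and let $\nu(\rho)$ be the triple of attracting points of their images under $\rho$. Consider the map, defined near $\hol$,
$$
\Phi=(\Pi f,\nu,\tau)\colon G^{m+1}\longrightarrow \ker\Lambda\times(\partial_\infty\HH)^3\times E .
$$
Because $\Lambda$ is onto, both sides have real dimension $6m+6$.

By \eqref{eqn:compare} and Lemma~\ref{Lemma:rigid}, a vector in the kernel of $d\Phi$ at $\hol$ is tangent to conjugation by some $\exp(sY)$. As it is also in the kernel of $d\nu$, the field $Y$ vanishes at three points, so $Y=0$. Hence $\Phi$ is a local diffeomorphism. By \eqref{eqn:compare} again, $S$ is given near $\hol$ by the equations $\Pi f=0$ and $\nu=\nu(\hol)$. The remaining component $\tau$ is therefore a chart for $S$.
\end{proof}

\section{Fixed points of the peripheral groups}
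\label{S:Fixed}

It remains to list the framings of a representation $\rho$ of $\Gamma$ near $\hol$. In the coordinate \eqref{eqn:adapted} write $B_j=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$, where $\alpha$, $\gamma$ and $\delta$ are close to $1$.

\begin{lemma}
\label{Lemma:fixed}
The points of $\partial_\infty\HH$ fixed by $\rho(\Gamma_j)$ are exactly the points
$$
x_j(t)=\frac{\alpha-\delta+2it}{2\gamma}\qquad\text{with } t^2=\tau_j(\rho),
$$
where $t\in\RR$ if $j\le k$, and $t\in\CC$ if $j>k$.
\end{lemma}

\begin{proof}
The fixed points of $\rho(b_j)$ solve $\gamma x^2+(\delta-\alpha)x-\beta=0$, whose discriminant is $-4\tau_j(\rho)$. So they are the points $x_j(t)$ with $t\in\CC$ and $t^2=\tau_j(\rho)$. Write $t=\sin\theta$ with $\theta\in\CC$ small. Then
$$
\gamma\,x_j(t)+\delta=\tfrac12\tr B_j+it=e^{i\theta},
$$
so $\rho(b_j)$ has derivative $e^{-2i\theta}$ at $x_j(t)$.

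As $\rho(a_j)$ conjugates $\rho(b_j)$ to $\rho(b_j)^{\epsilon_j}$, it sends $x_j(t)$ to a fixed point $x_j(t')$, where $t'=\sin\theta'$ and $\theta'=\pm\theta$. Compare the derivatives at these two points. For a torus we get $e^{-2i\theta'}=e^{-2i\theta}$, hence $t'=t$. For a Klein bottle, $\rho(a_j)$ is anti-holomorphic and $\epsilon_j=-1$, so we get $e^{2i\theta'}=\overline{e^{-2i\theta}}=e^{2i\overline\theta}$, hence $t'=\overline t$.
\end{proof}

We can now prove the theorem of \cite{DP} in general. Let $D\subset\CC$ be the open unit disc.

\begin{theorem}[Dur\'an Batalla--Porti]
\label{Thm:several}
Suppose that $M^3$ has $k$ Klein bottle cusps and $l$ torus cusps.
\begin{enumerate}[(a)]
\item For any geometric ideal triangulation $\Delta$ there is a homeomorphism $\Def(M^3,\Delta)\cong(-1,1)^k\times D^l$ under which changing the signs of any of the coordinates does not change the structure.
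\item The holonomy has a neighborhood in $\mathcal R(\Gamma,G)$ homeomorphic to $(-1,1)^k\times D^l$.
\end{enumerate}
In these coordinates the complete structure is the origin, and the holonomy map is
$$
(t_1,\dots,t_{k+l})\longmapsto(t_1^2,\dots,t_{k+l}^2).
$$
Thus it folds each interval onto $[0,1)$, and it is a double branched covering on each disc.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lemma:normal} and Theorem~\ref{Thm:coordinates}, $\tau$ is a chart for $\mathcal R(\Gamma,G)$ centered at $[\hol]$, with values in $E$. This proves (b).

The points $x_j(t)$ of Lemma~\ref{Lemma:fixed} tend to $p_j$ as $\rho\to\hol$, and the change of variables $(\rho,t)\mapsto(\rho,x_j(t))$ is continuous in both directions. So Proposition~\ref{Prop:framed} identifies $\Def(M^3,\Delta)$ with a neighborhood of $(\hol,0)$ in
$$
\{(\rho,t)\in S\times E\mid \tau_j(\rho)=t_j^2\ \text{ for all } j\}.
$$
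By Theorem~\ref{Thm:coordinates}, for each small $t\in E$ these equations have a unique solution $\rho$ near $\hol$, and it is continuous in $t$. Hence $t$ is a chart for $\Def(M^3,\Delta)$, and the holonomy map is given by $\tau_j=t_j^2$. To obtain the stated form, take the neighborhoods $|t_j|<\varepsilon$ and $|\tau_j|<\varepsilon^2$, and rescale. Parameters that differ by signs have the same holonomy, and so the same structure (see Remark~\ref{Rem:same}).
\end{proof}

\begin{remark}
\label{Rem:same}
The proof in \cite{DP} establishes the assertion on signs as an equality of holonomies, as we just did. Two standard facts turn this into an isometry of the incomplete metrics. First, two structures close to the complete one with the same holonomy $\rho$ agree on any prescribed compact core up to a small isotopy \cite[Theorem~1.7.1]{CEG}. This gives an isometry $h$ between cores that commutes with the developing maps. Second, the $j$-th end of a structure in $\Def(M^3,\Delta)$ is the quotient by $\Gamma_j$ of the universal covering of a region $R_j\subset\HH$ \cite[Chapter~4]{Thurston}. This region is a horoball at the fixed point of $\rho(b_j)$ if $t_j=0$, and otherwise a tube around the axis of $\rho(b_j)$ with the axis removed. We may thus use the same $R_j$ for both structures. Along the boundary of the end, $h$ is induced by a lift of the identity of $R_j$ to the universal covering, and this lift extends $h$ over the end.
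\end{remark}

\begin{remark}
For a Klein bottle cusp, the cases $\tau_j>0$ and $\tau_j<0$ are called types I and II in \cite{DP}. The proof of Lemma~\ref{Lemma:fixed} shows why type II does not come from a triangulation. In that case $t$ is imaginary, so $\rho(a_j)$ exchanges the two fixed points of $\rho(b_j)$, and there is no place for the ideal vertex $p_j$.
\end{remark}

\end{document}
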